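\documentclass[oneside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\llog}{\preceq_{\log}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\algo}{\texttt{CEDAR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title{Monotone latent position matrices in any dimension:\\ a polynomial-time estimator and a computational barrier}
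\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an $n\times n$ matrix from noisy entries, when each entry is an unknown monotone function of the distance between two unobserved points. For points on a line this is the latent position model of seriation, where Berenfeld, Carpentier and Verzelen obtained the Frobenius rate $n^{3/4}$ in polynomial time. In higher dimension, the exponents of the usual spectral bounds deteriorate with the dimension. We show that the exponent $3/4$ holds in every dimension. Let the points be drawn on the sphere $\Sp$ from an unknown density that is bounded above and below, and let the link be any monotone function, continuous or not. We construct a polynomial-time estimator whose Frobenius risk is at most $d^{1/4}n^{3/4}$, up to logarithms, for all $2\le d\le n$. A low-degree lower bound matches both exponents, whereas the rate $(nd)^{1/2}$ is attainable with unlimited computation. The same estimator, which has no tuning parameter, attains $n^{3/4}$ for arbitrary points in the unit ball of a Hilbert space and monotone Lipschitz links that may change from row to row.
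\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Seriation starts from the idea that objects lie on a line and that their affinity decreases with their distance \cite{Rob}. Replacing the line by a space of higher dimension gives non-metric multidimensional scaling \cite{Kru}, latent space models of networks \cite{HRH} and random geometric graphs. All these models have two unknowns: the positions, and the monotone \emph{link} that turns distances into affinities.

We observe a noisy version $Y$ of the affinity matrix $X\in[0,1]^{n\times n}$ and ask how accurately $X$ can be estimated in polynomial time. In dimension one, Berenfeld, Carpentier and Verzelen \cite{BCV} identified the Frobenius rate $n^{3/4}$ with no assumption on the link beyond monotonicity. They also gave evidence that it cannot be improved in polynomial time, although the statistical rate is $n^{1/2}$.

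In dimension $d$, the model still has only $nd$ positional parameters. However, an irregular link produces a matrix whose singular values decay more and more slowly as $d$ grows. Methods based on low-rank approximation or on local averaging therefore suffer from a curse of dimensionality. Our question is whether efficient procedures have to suffer from it. We find that monotonicity is enough to avoid it.

\subsection{Related works}

\paragraph{Seriation in dimension one.} The algorithm of \cite{BCV} orders the objects by removing a neighborhood from a graph and reading off a left and a right component, an argument that is specific to the line. Faster rates hold for bi-Lipschitz matrices \cite{IGV}. The low-degree barrier of \cite{BCV} was extended to exact permutations in \cite{EGV}.

\paragraph{Graphon estimation.} Singular value thresholding \cite{Cha} applies to any latent position model. For an $\alpha$-H\"older kernel in dimension $d$, Xu \cite{Xu} bounds its Frobenius risk by $n^{1-\alpha/(2\alpha+d)}$. For a Lipschitz link this is $n^{1-1/(d+2)}$, which exceeds $n^{3/4}$ as soon as $d\ge3$ and approaches the trivial bound $n$ as $d$ grows. Luo and Gao \cite{LG} proved low-degree lower bounds for block models and H\"older graphons.

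\paragraph{Geometric graphs on the sphere.} For uniform points, the link and the latent distances are estimated spectrally in \cite{DLP,AD}, under Sobolev regularity and with exponents that depend on $d$. The recovery of positions or inner products has been studied for threshold graphs \cite{DDHM,FZ,MM} and for smooth kernels in high dimension \cite{MWX}. These works concern other losses and do not give a bound that is uniform over monotone links.

\paragraph{Unknown monotone links.} Ganti, Balzano and Willett \cite{GBW} considered a low-rank matrix observed through a monotone Lipschitz link. Their guarantee assumes that the transformed matrix is itself close to low rank, and it involves the distance between the two matrices. In regression, the Isotron \cite{KS} learns single-index models without knowing the link. Its mechanism has been recast as a combination of calibration and multiaccuracy \cite{GHKRW,GGKS,HTY}, and \cite{OKK} showed that calibration against thresholds suffices and is cheap to obtain online. We use this principle. We also use defensive forecasting \cite{VTS}, and matrix exponential potentials as in online matrix prediction \cite{HKS,FRS}.

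\subsection{Contributions}

We measure the quality of an estimator by its squared risk $\E\|\wh X-X\|_F^2$, so that the rate $n^{3/4}$ above reads $n^{3/2}$. Logarithmic factors are omitted in this summary.
\begin{enumerate}
\item We introduce a polynomial-time estimator, \algo, that takes only $Y$ as input. On the sphere $\Sp$, its squared risk is at most $\sqrt d\,n^{3/2}$ for every monotone link, every density bounded above and below, and every $2\le d\le n$ (Theorem~\ref{thm:sphere}). This is our main result.
\item For arbitrary positions and row-specific monotone Lipschitz links, its squared risk is at most $n^{3/2}$, with no dependence on the dimension and no lower bound on the slopes of the links (Corollary~\ref{cor:any}). This rate is minimax optimal over the class (Proposition~\ref{prp:assouad}).
\item We prove a low-degree lower bound of order $\sqrt d\,n^{3/2}$ on the sphere, again for all $2\le d\le n$ (Theorem~\ref{thm:lowdeg}). Since $nd$ is attainable without computational constraints (Proposition~\ref{prp:it}), this is evidence of a statistical-computational gap of at least $\sqrt{n/d}$.
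\end{enumerate}

The estimator never looks for the positions. Suppose that $X_{ij}=\psi(S_{ij})$ for a \emph{score} matrix $S$ and an increasing $1$-Lipschitz function $\psi$. Any prediction $p_{ij}$ then satisfies
\begin{equation}\label{eq:idea}
(X_{ij}-p_{ij})^2\le (X_{ij}-p_{ij})\big(S_{ij}-\psi^{-1}(p_{ij})\big).
\end{equation}
It is thus enough to make the residual $X-p$ nearly orthogonal to $S$ and to all monotone functions of $p$. This is the Isotron principle. Together with a bound on the operator norm of the residual, it gives the second item above.

Links with jumps need a new idea. To make such a link look Lipschitz, one must multiply the score by a factor as large as $\sqrt n$, and an operator norm bound is then far too weak. We take as score a smoothed copy of the link itself. This score lives on the directions in which $Y$ has large singular values. There are few such directions, so the residual can be made much smaller on them, and the gain exactly pays for the amplification. A geometric lemma shows that this score is steep wherever the link is, uniformly in the dimension.

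\subsection{Organization of the paper}

Section~\ref{sec:models} defines the models. Section~\ref{sec:algo} describes \algo{} and states its guarantees. Sections~\ref{sec:lowdeg} and~\ref{sec:it} contain the computational and the information-theoretic bounds, and Section~\ref{sec:disc} discusses their scope. The proofs are in the appendix.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_F$, $\|\cdot\|_{\op}$, $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms. The submatrix of $M$ on $I\times J$ is $M_{IJ}$. The letters $c,C$ denote positive numerical constants. We write $x\preceq y$ for $x\le Cy$, and $x\llog y$ for $x\le C\log^C(n)\,y$. No such constant depends on $d$. Throughout, $n$ is larger than a numerical constant.

\section{Statistical models}\label{sec:models}

We observe
\[
Y=X+E,\qquad X\in[0,1]^{n\times n}.
\]
Conditionally on $X$ and on the latent positions, the pairs $(E_{ij},E_{ji})$, $i<j$, are independent, and each entry satisfies $\E e^{sE_{ij}}\le e^{s^2/2}$ for all real $s$. The noise distributions are unknown and may differ between entries. This covers matrices with independent Gaussian noise as well as undirected graphs with edge probabilities $X_{ij}$. We consider two models for $X$.

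\paragraph{Spherical model.} Let $\sigma$ be the uniform probability measure on $\Sp$, $d\ge2$. We assume that
\begin{equation}\label{eq:sph}\tag{Sph}
X_{ij}=\vp(\ip{V_i}{V_j}),\qquad V_1,\dots,V_n\ \text{iid with density $\rho$ with respect to }\sigma,
\end{equation}
where $\vp:[-1,1]\to[0,1]$ is nondecreasing and $\kappa^{-1}\le\rho\le\kappa$ for some $\kappa\ge1$. None of $\vp$, $\rho$, $\kappa$ and $d$ is known. For $d=2$ and $\rho=1$, this is the circular version of the latent position model of \cite{BCV}.

\paragraph{Score model.} Here $X$ is deterministic and
\begin{equation}\label{eq:sco}\tag{Sco}
X_{ij}=\psi_i(S_{ij}),\qquad S\in[-L,L]^{n\times n},
\end{equation}
where each $\psi_i:\R\to[0,1]$ is nondecreasing. Typically, $S_{ij}$ is an inner product or a decreasing function of a distance. Each row then ranks the other objects by proximity, on its own scale.

We quantify the irregularity of a nondecreasing $\psi:\R\to[0,1]$ by its \emph{defect}
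\[
\omega_\psi(s):=\sup_{u\in\R}\big(|\psi(u)-\psi(s)|-|u-s|\big)_+ .
\]
The defect vanishes if $\psi$ is $1$-Lipschitz. Since $\psi$ takes values in $[0,1]$, only the points $|u-s|\le1$ matter. Hence, if $\mathrm d\psi$ is the Stieltjes measure of $\psi$,
\begin{equation}\label{eq:defect}
\omega_\psi(s)^2\le\omega_\psi(s)\le \mathrm d\psi\big([s-1,s+1]\big).
\end{equation}

\section{Computational methods for estimation}\label{sec:algo}

\subsection{A generic polynomial algorithm: \algo}

The procedure \algo{} (Calibrated Estimation by Defensive Adjustment of Residuals) works on one block at a time. Let $(I,J,K)$ be a partition of $[n]$ into parts whose sizes differ by at most one. We use $Y_{IK}$ and $Y_{JK}$ to design a list of tests. We then predict the entries of $I\times J$ one after the other, in such a way that the residuals pass all the tests.

\begin{enumerate}
\item[1.] \emph{Projectors.} Let $P_0=\Id$ on $\R^I$. For $b\ge1$, let $P_b$ be the orthogonal projector on the left singular vectors of $Y_{IK}$ with singular value at least $2^b\sqrt n$. Define $Q_b$ on $\R^J$ from $Y_{JK}$ in the same way.

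\item[2.] \emph{Binary outcomes.} Let $B=1+5\sqrt{\log n}$, and let $\overline Y_{ij}$ be $Y_{ij}$ clipped to $[-B,B]$. For $(i,j)\in I\times J$, draw independent Bernoulli variables $y_{ij}$ with parameters $\frac12+\overline Y_{ij}/(2B)$. List these pairs in any fixed order as $(i_t,j_t)$, $1\le t\le N$, and write $y_t=y_{i_tj_t}$.

\item[3.] \emph{Tests.} A test consists of symmetric matrices $A_t(p)$, for $t\le N$ and $p\in[0,1]$, and of a number $v\ge1$ such that $\|\sum_tA_t(p_t)^2\|_{\op}\le v$ for all $p_1,\dots,p_N$. Let $h_0=1$ and $h_k(p)=\min\{1,(np-k+1)_+\}$ for $1\le k\le n$. We use the following tests and their negatives.
\begin{itemize}
\item For each $0\le b\le\log_2n$ such that $P_b$ and $Q_b$ are nonzero, the \emph{spectral test}
\[
A_t=\begin{pmatrix}0&P_be_{i_t}e_{j_t}^\top Q_b\\ Q_be_{j_t}e_{i_t}^\top P_b&0\end{pmatrix},\qquad v=\max\{\rank P_b,\rank Q_b\}.
\]
This $v$ is valid because $\sum_tA_t^2$ is block diagonal with blocks $(\tr Q_b)P_b$ and $(\tr P_b)Q_b$.
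\item For each $0\le k\le n$, the \emph{calibration test} $A_t(p)=h_k(p)$, with $v=n^2$.
\item For each $0\le k\le n$ and $i\in I$, the \emph{row calibration test} $A_t(p)=\ind\{i_t=i\}\,h_k(p)$, with $v=n$.
\end{itemize}

\item[4.] \emph{Predictions.} Set $\eta=\sqrt{\log(n)/v}$ for each test, and define
\begin{equation}\label{eq:pot}
\Phi_t=\sum_{\text{tests}}\tr\exp\Big(\eta\sum_{s\le t}(y_s-p_s)A_s(p_s)-\frac{\eta^2}8\sum_{s\le t}A_s(p_s)^2\Big).
\end{equation}
At time $t$, before reading $y_t$, let $F_t(p,y)$ be the value that $\Phi_t$ would take if $p_t=p$ and $y_t=y$. Let $\Delta_t(p)=F_t(p,1)-F_t(p,0)$. If $\Delta_t(0)\le0$, set $p_t=0$. Otherwise, if $\Delta_t(1)\ge0$, set $p_t=1$. Otherwise, find by bisection a point $p_t$ with $|\Delta_t(p_t)|\le1$.

\item[5.] \emph{Output.} Write $p_{i_tj_t}=p_t$. Estimate $X_{ij}$ by $B(2p_{ij}-1)$, clipped to $[0,1]$.
\end{enumerate}

To obtain the full estimator $\wh X$, we run these steps on $\lceil32\log n\rceil$ independent uniformly random partitions. Each entry receives its value from the first run in which it belongs to $I\times J$, and the value $0$ if there is no such run. The running time is polynomial in $n$, counting arithmetic operations and spectral decompositions over the reals.

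For one run, define the residual matrix $R\in\R^{I\times J}$ by
\[
R_{ij}=\frac12+\frac{X_{ij}}{2B}-p_{ij}.
\]
The error of the run on $(i,j)$ is at most $2B|R_{ij}|$. For $f\in\R^I$, let
\[
\mathcal N_I(f)=\inf_{w\in\R^K}\big\{\sqrt n\,|w|+|f-Y_{IK}w|\big\},
\]
and define $\mathcal N_J$ on $\R^J$ likewise. We always have $\mathcal N_I(f)\le|f|$. The quantity $\mathcal N_I(f)$ is much smaller when $f$ is close to a combination of columns of $Y_{IK}$ with small coefficients.

\begin{thm}\label{thm:generic}
Conditionally on $X$, on the latent positions and on the partition, there is an event $\cE$ of probability at least $1-2n^{-10}$ on which the following statements hold.
\begin{itemize}
\item[i)] We have $\|R\|_{\op}\llog\sqrt n$. Moreover, for all $f\in\R^I$ and $f'\in\R^J$,
\[
|f^\top Rf'|\llog\sqrt n\,\big(\mathcal N_I(f)\,|f'|+|f|\,\mathcal N_J(f')\big).
\]
\item[ii)] Whenever $X_{ij}=\psi(S_{ij})$ on $I\times J$, with $|S_{ij}|\le L$ and $\psi:\R\to[0,1]$ nondecreasing,
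\[
\|R\|_F^2\llog|\ip{R}{S_{IJ}}|+(1+L)\,n+\sum_{I\times J}\omega_\psi(S_{ij})^2 .
\]
If $\psi$ depends on the row, the same bound holds with $(1+L)\,n^{3/2}$ in place of $(1+L)\,n$.
\end{itemize}
\end{thm}

The score $S$ appears only in the analysis. We may therefore choose it as a function of the link and of the positions.

\subsection{Estimation on the sphere}

\begin{thm}\label{thm:sphere}
In Model~\eqref{eq:sph}, for every $2\le d\le n$ and every nondecreasing $\vp:[-1,1]\to[0,1]$, the output of \algo{} satisfies
\[
\E\|\wh X-X\|_F^2\llog\kappa\,\sqrt d\;n^{3/2}.
\]
\end{thm}

No smoothness, eigengap or lower bound on the slope is required. The link may have jumps at many scales, and it may be supported on a cap that shrinks with $n$.

The proof, in Appendix~\ref{app:sphere}, applies Theorem~\ref{thm:generic} to the score
\[
S=\sqrt{nd}\;(\vp*G)+C\sqrt{d\log n}\;G,\qquad G(t)=\artanh\big((1-n^{-4})\,t\big),
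\]
where $*$ is convolution on the sphere. A spherical harmonic on which $\vp$ has eigenvalue $\lambda$ enters $\vp*G$ with a weight proportional to $\lambda$. Its cost $\mathcal N_I$ is of order $1/|\lambda|$. These two factors cancel, whatever the spectrum of $\vp$.

\subsection{Estimation with arbitrary positions}

\begin{thm}\label{thm:score}
For every representation \eqref{eq:sco} of $X$, the output of \algo{} satisfies
\[
\E\|\wh X-X\|_F^2\llog\sqrt n\,\|S\|_*+(1+L)\,n^{3/2}+\sum_{i\ne j}\omega_{\psi_i}(S_{ij})^2 .
\]
\end{thm}

Recall that a metric is of \emph{negative type} if $\sum_{i,j}c_ic_j\dist(x_i,x_j)\le0$ whenever $\sum_ic_i=0$. Examples are Euclidean and Hilbert spaces, spheres, real hyperbolic spaces, trees and $\ell_1$.

\begin{cor}\label{cor:any}
In each of the following cases, the links $\vp_i$ take values in $[0,1]$.
\begin{itemize}
\item[i)] Let $X_{ij}=\vp_i(\ip{u_i}{v_j})$, where the $u_i,v_j$ are arbitrary points of the unit ball of a Hilbert space and each $\vp_i$ is nondecreasing and $\ell$-Lipschitz. Then
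\[
\E\|\wh X-X\|_F^2\llog(1+\ell)\,n^{3/2}.
\]
\item[ii)] Let $X_{ij}=\vp_i(\dist(V_i,V_j))$, where the $V_i$ are arbitrary points of a metric space of negative type and diameter $\Delta$. Assume that each $\vp_i$ is nonincreasing and is an $\ell$-Lipschitz function of $\log(1+\dist)$. Then
\[
\E\|\wh X-X\|_F^2\llog\big(1+\ell\log(1+\Delta)\big)\,n^{3/2}.
\]
\item[iii)] In the setting of ii), let the $\vp_i$ be arbitrary nonincreasing functions. Assume instead that, for each $i$, every interval of length $2n^{-1/4}$ contains at most $Mn^{3/4}$ of the distances $\dist(V_i,V_j)$. Then
\[
\E\|\wh X-X\|_F^2\llog(1+\Delta+M)\,n^{7/4}.
\]
\end{itemize}
\end{cor}

Since the unit of length is free, ii) covers links that vary at polynomially small scales, provided that they are Lipschitz in the logarithm of the distance. Part iii) applies, with high probability, to points with a bounded density in a cube of fixed dimension. Its exponent is again independent of the dimension, but we do not claim that it is optimal.

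\section{Computational lower bound}\label{sec:lowdeg}

We use the low-degree framework of Schramm and Wein \cite{SW}. Consider Model~\eqref{eq:sph} with $\rho=1$ and symmetric noise, the $E_{ij}$, $i<j$, being independent standard Gaussian variables. Let
\[
\mathrm{MMSE}_{\le D}=\inf_f\E\|f(Y)-X\|_F^2,
\]
where the entries of $f$ are polynomials of degree at most $D$ in $(Y_{ij})_{i<j}$. These polynomials may depend on $\vp$ and $d$.

\begin{thm}\label{thm:lowdeg}
For all $2\le d\le n$ and $1\le D\le n^{1/10}$, there is a link $\vp(t)=\lambda\ind\{t\ge\tau\}$ such that
\[
\mathrm{MMSE}_{\le D}\ \ge\ \frac{c\,\sqrt d\;n^{3/2}}{D^{11}\log^2n}.
\]
\end{thm}

For $D$ polylogarithmic in $n$, this matches Theorem~\ref{thm:sphere} up to logarithmic factors. The hard link is the indicator of a cap whose measure $q$ is slightly below $\sqrt{d/n}$. The leading nontrivial eigenvalue of $X$ is then roughly $nq/\sqrt d$, just under the noise level $\sqrt n$.

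The usual spanning tree bound on cumulants, as in \cite{BCV,LG}, only reaches $q\approx n^{-1/2}$. To obtain the dependence on $d$, we gain an extra factor $d^{-1/2}$ for each vertex beyond the first two, by applying the Schwarz lemma to a deformation of the law of the Gram matrix. Related gains for the Fourier coefficients of geometric graphs were obtained by another method in \cite{BB}.

As always, a low-degree bound is evidence of hardness and not a proof that all polynomial-time algorithms fail; see \cite{Wein}.

\section{Information-theoretic bounds}\label{sec:it}

\subsection{An upper bound on the sphere}

\begin{prp}\label{prp:it}
For $2\le d\le n$, there is an estimator $\widetilde X$ such that $\E\|\widetilde X-X\|_F^2\preceq nd\log n$ whenever $X_{ij}=\vp(\ip{V_i}{V_j})$, with arbitrary $V_i\in\Sp$ and nondecreasing $\vp:[-1,1]\to[0,1]$.
\end{prp}

This estimator is a least-squares fit over an exponentially large set. Comparison with Theorem~\ref{thm:lowdeg} shows that the gap found on the line in \cite{BCV} persists, and remains polynomial, for all $d\le n^{1-\varepsilon}$.

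\subsection{A lower bound for arbitrary positions}

\begin{prp}\label{prp:assouad}
Let the entries of $E$ be independent standard Gaussian variables. Over the class of Corollary~\ref{cor:any} i) with $\ell=1$, every estimator has worst-case squared risk at least $c\,n^{3/2}$.
\end{prp}

Thus the exponent in Corollary~\ref{cor:any} i) cannot be improved by any procedure when the dimension is unrestricted. In part ii), it is already a low-degree barrier on the line. Indeed, $\sqrt n$ clusters at unit spacing and a piecewise linear link give the block model of \cite{LG}.

\section{Discussion}\label{sec:disc}

\subsection{Connection to seriation}

Outside dimension one there is no global order to recover, but each object still orders the others by proximity. Sorting the rows of $\wh X$ gives such orderings. The distance from $X$ to the set of matrices whose rows are monotone along them is at most $\|\wh X-X\|_F$, because $\wh X$ belongs to that set. This is a row-wise analogue of the loss in \cite{BCV}. It is a weaker output than theirs: \algo{} returns neither a single permutation nor coordinates.

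Theorem~\ref{thm:score} also covers the estimation of every permuted Robinson matrix with entries in $[0,1]$, at the rate $n^{3/2}$, on taking $S=X$. Such a matrix is a mixture of matrices whose rows are indicators of intervals, and a dyadic decomposition gives $\|X\|_*\preceq n\log n$. In this special case, singular value thresholding has the same guarantee.

\subsection{Further discussion of existing literature}

Our bounds are uniform over links. For a particular link, other methods can be better. For example, the bound of \cite{Xu} is smaller than ours when the smoothness exceeds $d/2$.

Theorem~\ref{thm:score} only uses the spectral test with $b=0$, and it is close in spirit to the omniprediction results of \cite{GGKS,HTY,OKK}. Used alone, that test balances a defect of order $n^2/\theta$ against a cost $\theta n^{3/2}$, where $\theta$ is the amplification of the score. This explains the exponent $7/4$ in Corollary~\ref{cor:any} iii). The tests with $b\ge1$ are what brings it down to $3/2$ on the sphere.

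\section{Conclusion}

For latent positions on a sphere with an unknown monotone link, the Frobenius rate $d^{1/4}n^{3/4}$ is attainable in polynomial time and is a barrier for low-degree polynomials. The dimension enters as a polynomial factor and leaves the exponent of $n$ unchanged. For Lipschitz links, the rate $n^{3/4}$ holds with no assumption on the positions beyond boundedness.

We have not treated discontinuous links and arbitrary positions at the same time, and we do not know whether $n^{3/4}$ is attainable in polynomial time in that generality for each fixed dimension. Even on a cube we only obtain $n^{7/8}$, because convolution near the boundary does not produce a function of the distance.

\appendix

\section{A probabilistic bound}

\begin{lem}\label{lem:lieb}
Let $H,A$ be symmetric matrices and let $y$ be a Bernoulli variable with parameter $q$. Then
\[
\E\tr\exp\big(H+(y-q)A-A^2/8\big)\le\tr\exp H .
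\]
\end{lem}

\begin{proof}
By Lieb's concavity theorem, $\E\tr\exp(H'+Z)\le\tr\exp(H'+\log\E e^Z)$ for any fixed symmetric $H'$ and any random symmetric $Z$ \cite[Corollary~3.3]{Tro}. Take $H'=H-A^2/8$ and $Z=(y-q)A$. Hoeffding's lemma, applied to each eigenvalue of $A$, shows that $A^2/8-\log\E e^Z$ is positive semidefinite. The trace exponential is monotone, and the result follows.
\end{proof}

\section{Proofs of Section~\ref{sec:algo}}

\subsection{Proof of Theorem~\ref{thm:generic}}

We first show that the residual passes the tests.

\begin{lem}\label{lem:tests}
With conditional probability at least $1-2n^{-10}$, we have $P_b=0$ and $Q_b=0$ for all $b>\log_2n$, and, for all $b\ge0$, $0\le k\le n$ and $i\in I$,
\begin{equation}\label{eq:tests}
\|P_bRQ_b\|_{\op}\llog2^{-b}\sqrt n,\qquad
\Big|\sum_{I\times J}R_{ij}h_k(p_{ij})\Big|\llog n,\qquad
\Big|\sum_{j\in J}R_{ij}h_k(p_{ij})\Big|\llog\sqrt n .
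\end{equation}
\end{lem}

\begin{proof}
The value $\Phi_0$ is the sum of the dimensions of the tests, so $\Phi_0\le n^3$. By Lemma~\ref{lem:lieb}, for every $p\in[0,1]$,
\[
pF_t(p,1)+(1-p)F_t(p,0)\le\Phi_{t-1}.
\]
In each of the three cases of Step 4, this gives $\max_yF_t(p_t,y)\le\Phi_{t-1}+1$. Hence $\Phi_t\le2n^3$ for all $t$, whatever the outcomes. Since $\eta\|A_t(p)\|_{\op}\le\sqrt{\log n}$ and each $h_k$ is $n$-Lipschitz, $\Delta_t$ has a Lipschitz constant that is polynomial in $n$. The bisection therefore stops after $O(\log n)$ steps.

Each term of \eqref{eq:pot} is at most $2n^3$, and the negative of each test is also a test. It follows that, for every test,
\begin{equation}\label{eq:emp}
\Big\|\sum_t(y_t-p_t)A_t(p_t)\Big\|_{\op}\le\frac{\log(2n^3)+\eta^2v/8}{\eta}\preceq\sqrt{v\log n}.
\end{equation}

Now condition also on $Y_{IK}$ and $Y_{JK}$. The tests are then fixed, the $y_t$ are independent Bernoulli variables with some means $x_t$, and $p_t$ depends only on $y_1,\dots,y_{t-1}$. Replace $y_s-p_s$ by $y_s-x_s$ in \eqref{eq:pot}, keeping the matrices $A_s(p_s)$. By Lemma~\ref{lem:lieb}, the resulting process is a supermartingale. By Markov's inequality, its final value is at most $n^{13}$ with probability at least $1-n^{-10}$. In that case \eqref{eq:emp} also holds with $y_t-x_t$ in place of $y_t-p_t$. Subtracting, we get for every test
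\begin{equation}\label{eq:pop}
\Big\|\sum_t(x_t-p_t)A_t(p_t)\Big\|_{\op}\preceq\sqrt{v\log n}.
\end{equation}

The subgaussian tail bound shows that clipping changes the mean of $Y_{ij}$ by at most $n^{-10}$. Hence $|x_t-p_t-R_{i_tj_t}|\le n^{-10}$, which is negligible in \eqref{eq:tests}. The same tail bound gives $\max_{i\ne j}|Y_{ij}|\le B$ with probability at least $1-n^{-10}$. On this event $\|Y_{IK}\|_F\le Bn$, so that $\rank P_b\le B^2n\,4^{-b}$ for all $b\ge0$, and likewise for $Q_b$. In particular these projectors vanish for $b>\log_2n$. Inserting the values of $v$ in \eqref{eq:pop} gives \eqref{eq:tests}.
\end{proof}

Let $\cE$ be the event of Lemma~\ref{lem:tests}.

\begin{proof}[Proof of Theorem~\ref{thm:generic} i)]
The bound on $\|R\|_{\op}$ is the case $b=0$ of \eqref{eq:tests}. Write $f=\sum_bf_b$ with $f_b=(P_b-P_{b+1})f$, and similarly $f'=\sum_bf'_b$. Each sum has at most $1+\log_2n$ nonzero terms. By construction, $\|(P_b-P_{b+1})Y_{IK}\|_{\op}\le2^{b+1}\sqrt n$. For any $w$, we thus have $|f_b|\le2^{b+1}\sqrt n\,|w|+|f-Y_{IK}w|$, and so
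\[
|f_b|\le2^{b+1}\mathcal N_I(f).
\]
If $b\le b'$, then $f_b$ is in the range of $P_b$ and $f'_{b'}$ is in the range of $Q_b$. Therefore
\[
|f_b^\top Rf'_{b'}|\le\|P_bRQ_b\|_{\op}\,|f_b|\,|f'|\llog\sqrt n\;\mathcal N_I(f)\,|f'| .
\]
The terms with $b>b'$ are bounded symmetrically, and we sum over $b$ and $b'$.
\end{proof}

The next lemma is the form of \eqref{eq:idea} that we need for links with jumps and flat parts.

\begin{lem}\label{lem:inverse}
Let $\psi:\R\to[0,1]$ be nondecreasing and let $L\ge0$. There is a function $g=\sum_{k=0}^nc_kh_k$, with $\sum_k|c_k|\le3(L+1)$, such that for all $|s|\le L$ and $p\in[0,1]$, the number $w=\frac12+\frac{\psi(s)}{2B}$ satisfies
\[
(w-p)^2\le4(w-p)\big(s-g(p)\big)+2\,\omega_\psi(s)^2+C(L+1)/n .
\]
\end{lem}

\begin{proof}
Let $\bar\psi=\frac12+\frac{\psi}{2B}$ on $[-L,L]$. Extend it linearly to $[-L-1,L+1]$ so that it equals $0$ and $1$ at the two endpoints, and by these constants beyond. The added pieces have slope at most $1$. Hence, for all real $u$,
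\begin{equation}\label{eq:lip}
|\bar\psi(u)-w|\le|u-s|+\omega_\psi(s).
\end{equation}
For $q\in[0,1]$, let $g_0(q)=\inf\{u\ge-L-1:\bar\psi(u)\ge q\}$. This function is nondecreasing, takes values in $[-L-1,L+1]$, and satisfies $\bar\psi(g_0(q)-)\le q\le\bar\psi(g_0(q)+)$. Let $g$ be its piecewise linear interpolation at the points $k/n$. Then $g$ has the required form.

Let $p\in[k/n,(k+1)/n]$ and $u=g(p)$. Since $g_0(k/n)\le u\le g_0((k+1)/n)$, the interval $[\bar\psi(u-),\bar\psi(u+)]$ meets $[k/n,(k+1)/n]$. Take $q$ in the intersection. Monotonicity gives $(w-q)(s-u)\ge0$. Taking one-sided limits in \eqref{eq:lip} gives $|w-q|\le|s-u|+\omega_\psi(s)$. Thus
\[
(w-q)^2\le(w-q)(s-u)+\omega_\psi(s)\,|w-q|,
\]
which implies $(w-q)^2\le2(w-q)(s-u)+\omega_\psi(s)^2$. We conclude using $|q-p|\le1/n$ and $|s-u|\le2L+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic} ii)]
Apply Lemma~\ref{lem:inverse} to each entry and sum:
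\[
\|R\|_F^2\le4\ip{R}{S_{IJ}}-4\sum_{I\times J}R_{ij}\,g(p_{ij})+2\sum_{I\times J}\omega_\psi(S_{ij})^2+C(L+1)n .
\]
By the second bound in \eqref{eq:tests}, the sum involving $g$ is $\llog(L+1)n$ in absolute value. If the link depends on the row, so does $g$. We then use the third bound in \eqref{eq:tests} in each row, which gives $(L+1)n^{3/2}$.
\end{proof}

It remains to pass from one block to the whole matrix. In each run, a given off-diagonal entry belongs to $I\times J$ with probability at least $1/16$. It is therefore missed by all runs with probability at most $n^{-2}$. The diagonal contributes at most $n$ to the squared error, and $|R_{ij}|\le1$. Consequently
\begin{equation}\label{eq:assemble}
\E\|\wh X-X\|_F^2\llog n+\max_{(I,J,K)}\E\big[\ind_{\cE}\|R\|_F^2\big].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sphere}}\label{app:sphere}

For $i\ne j$, we have $\ip{V_i}{V_j}\in(-1,1)$ almost surely. We may thus assume that $\vp$ is continuous at $\pm1$. Its Stieltjes measure $\nu$ then lives on $(-1,1)$ and has mass at most $1$.

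Let $\gamma=1-n^{-4}$ and $G(t)=\artanh(\gamma t)$, so that $G(1)\preceq\log n$. Define the function $s=\vp*G$ on $[-1,1]$ by
\[
s(\ip uv)=\int\vp(\ip uw)\,G(\ip wv)\,\sigma(\mathrm dw),\qquad u,v\in\Sp .
\]
Our score function is
\[
S(t)=\sqrt{nd}\;s(t)+\Lambda\,G(t),\qquad \Lambda=C_0\sqrt{d\log n},
\]
where the numerical constant $C_0$ is fixed below. We set $S_{ij}=S(\ip{V_i}{V_j})$. We have $|S_{ij}|\le L$ with $L\llog\sqrt{nd}$.

\begin{lem}\label{lem:corr}
We have $\E\big[\ind_\cE\,|\ip{R}{S_{IJ}}|\big]\llog\kappa\sqrt d\,n^{3/2}$.
\end{lem}

\begin{proof}
The Taylor coefficients of $G$ are nonnegative, so $G(\ip uv)$ is a positive definite kernel. The matrix $(G(\ip{V_i}{V_j}))_{i,j\le n}$ thus has nuclear norm $nG(1)$. By the bound on $\|R\|_{\op}$, the term $\Lambda G$ contributes $\llog\sqrt d\,n^{3/2}$.

Let $(H_a)$ be an orthonormal basis of $L^2(\sigma)$ made of real spherical harmonics. By the Funk--Hecke formula \cite{DX}, there are numbers $\lambda_a\in[-1,1]$ such that
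\[
\int\vp(\ip uv)H_a(v)\,\sigma(\mathrm dv)=\lambda_aH_a(u).
\]
The same basis diagonalizes $G$, with eigenvalues $\mu_a\ge0$. By Mercer's theorem, $\sum_a\mu_a=G(1)$ and
\[
s(\ip uv)=\sum_a\mu_a\lambda_a\,H_a(u)H_a(v),
\]
with uniform convergence.

Fix $a$ with $\lambda_a\ne0$, and let $f_a=(H_a(V_i))_{i\in I}$ and $f'_a=(H_a(V_j))_{j\in J}$. Then $\E|f_a|^2\le\kappa n$. Define $w\in\R^K$ by
\[
w_k=\frac{H_a(V_k)}{\lambda_a\,|K|\,\rho(V_k)},\qquad\text{so that}\qquad\E|w|^2\le\frac{\kappa}{\lambda_a^2\,|K|}.
\]
Given $V_i$, the variables $X_{ik}w_k$, $k\in K$, are independent, with mean $H_a(V_i)/|K|$. Given all the positions, the $E_{ik}$, $k\in K$, are independent and centered, with variance at most $1$. Hence
\[
\E\big(H_a(V_i)-(Y_{IK}w)_i\big)^2\le2\,\E|w|^2 .
\]
Since $|K|\ge n/4$, we obtain $\E\,\mathcal N_I(f_a)^2\preceq\kappa/\lambda_a^2$. The same bounds hold for $f'_a$. Theorem~\ref{thm:generic} i) and the Cauchy--Schwarz inequality give
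\[
\E\big[\ind_\cE\,|f_a^\top Rf'_a|\big]\llog\kappa\,n/|\lambda_a| .
\]
Multiply by $\sqrt{nd}\,\mu_a|\lambda_a|$ and sum over $a$. The total is $\llog\kappa\sqrt d\,n^{3/2}$.
\end{proof}

We now study the slope of the score. Let $T$ be a coordinate of a uniform point of $\Sp$. Its density is $f_d(t)=c_d(1-t^2)^{(d-3)/2}$, with $c_d\preceq\sqrt d$. It is convenient to use the variable $z=\artanh t$, and we regard $S$ as a function and $\nu$ as a measure in this variable. The density of $Z=\artanh T$ is
\[
m(z)=(1-t^2)f_d(t)=c_d\,(\cosh z)^{-(d-1)} .
\]
Define $z_0>0$ by $(\cosh z_0)^{d-1}=n^2$. We will use the following three facts:
\begin{equation}\label{eq:z0}
\cosh z_0\le n^2,\qquad (d-1)\tanh z_0\le2\sqrt{d\log n},\qquad \P(Z\ge z_0)\le n^{-2}.
\end{equation}
The second follows from $\tanh^2z\le2\log\cosh z$. The third is the standard cap bound $\P(T\ge t)\le(1-t^2)^{(d-1)/2}$ for $t\ge0$.

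\begin{lem}\label{lem:slope}
The function $S$ is continuous and strictly increasing. There is a numerical constant $c_1>0$ such that, for all $|z|\le z_0+1$,
\[
\frac{\mathrm dS}{\mathrm dz}(z)\ \ge\ c_1\Big(\Lambda+\sqrt{n/d}\int_{|z_1-z|\le2}m(z_1)\,\nu(\mathrm dz_1)\Big).
\]
\end{lem}

\begin{proof}
Assume first that $\vp$ is smooth. Let $v=tu+\sqrt{1-t^2}\,e$, with $e$ a unit vector orthogonal to $u$. Move $u$ in the direction $e$ at unit speed, so that $t=\ip uv$ increases at speed $\sqrt{1-t^2}$. Differentiating the definition of $s$ gives
\[
\sqrt{1-t^2}\;s'(t)=\int\vp'(\ip uw)\,\ip ew\,G(\ip wv)\,\sigma(\mathrm dw).
\]
Given $\ip uw=t_1$, we have $\ip ew=\sqrt{1-t_1^2}\,\zeta$, where $\zeta$ is a coordinate of a uniform point of $\mathbb S^{d-2}$. This variable is symmetric, with $|\zeta|\le1$ and $\E\zeta^2=1/(d-1)$. With $a=tt_1$ and $b=\sqrt{(1-t^2)(1-t_1^2)}$, we get
\[
s'(t)=\int f_d(t_1)\sqrt{\frac{1-t_1^2}{1-t^2}}\;\E\big[\zeta\,G(a+b\zeta)\big]\,\nu(\mathrm dt_1).
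\]
The integrand is continuous and bounded in $t_1$, locally uniformly in $t\in(-1,1)$. The formula therefore extends to every monotone $\vp$ by weak approximation of $\nu$. By symmetry and the mean value theorem,
\[
\E\big[\zeta\,G(a+b\zeta)\big]=\tfrac12\E\big[\zeta\,\big(G(a+b\zeta)-G(a-b\zeta)\big)\big]\ge\frac{b}{d-1}\min_{[a-b,a+b]}G' .
\]
Hence, writing $t_1=\tanh z_1$,
\begin{equation}\label{eq:sprime}
s'(t)\ge\frac1{d-1}\int m(z_1)\min_{[a-b,a+b]}G'\;\nu(\mathrm dz_1)\ge0 .
\end{equation}
Since $G$ is strictly increasing, so is $S$.

Let $t=\tanh z$ with $|z|\le z_0+1$, and let $|z_1-z|\le2$. For $x\in[a-b,a+b]$,
\[
1-x\le1-a+b=\frac{\cosh(z-z_1)+1}{\cosh z\,\cosh z_1}\preceq(\cosh z)^{-2}.
\]
Moreover $1-\gamma^2\le2n^{-4}\preceq(\cosh z)^{-2}$ by \eqref{eq:z0}. Thus
\[
G'(x)=\frac{\gamma}{1-\gamma^2x^2}\ge\frac{\gamma}{(1-\gamma^2)+2(1-x)}\ge c\cosh^2z .
\]
Likewise $G'(t)\ge c\cosh^2z$, because $1-t^2=(\cosh z)^{-2}$. Insert these bounds in \eqref{eq:sprime} and in the definition of $S$, and use $\mathrm dt/\mathrm dz=(\cosh z)^{-2}$.
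\end{proof}

We now fix $C_0=2/c_1$. Let $\psi=\vp\circ S^{-1}$ on the range of $S$, extended by constants to $\R$. Then $\psi$ is nondecreasing and $X_{ij}=\psi(S_{ij})$.

\begin{lem}\label{lem:defect}
For $i\neq j$, we have $\E\,\omega_\psi(S_{ij})^2\preceq\kappa\sqrt{d/n}\,\log n$.
\end{lem}

\begin{proof}
Given $V_i$, the law of $V_j$ is at most $\kappa\sigma$. By \eqref{eq:defect} and Fubini's theorem,
\begin{equation}\label{eq:fub}
\E\,\omega_\psi(S_{ij})^2\le\kappa\int\P\big(|S(Z)-S(z_1)|\le1\big)\,\nu(\mathrm dz_1).
\end{equation}
For $|z_1|\le z_0$, define
\[
M(z_1)=\int_{|z'-z_1|\le1}m\,\mathrm d\nu,\qquad
\delta(z_1)=\frac1{c_1\big(\Lambda+\sqrt{n/d}\,M(z_1)\big)}\le\frac1{2\sqrt{d\log n}}<1 .
\]
By Lemma~\ref{lem:slope}, the slope of $S$ is at least $1/\delta(z_1)$ on $[z_1-1,z_1+1]$. Since $S$ is increasing, $|S(z)-S(z_1)|\le1$ implies $|z-z_1|\le\delta(z_1)$. On that interval, \eqref{eq:z0} gives
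\[
|(\log m)'(z)|=(d-1)\,|\tanh z|\le2\sqrt{d\log n}+d\,\delta(z_1).
\]
Hence $\log m$ differs from $\log m(z_1)$ by at most $2$ there, and
\begin{equation}\label{eq:window}
\P\big(|Z-z_1|\le\delta(z_1)\big)\preceq\delta(z_1)\,m(z_1).
\end{equation}

Cover $[-z_0,z_0]$ by $O(\log n)$ intervals $U$ of length at most $1$, contained in it. For $z_1\in U$, we have $M(z_1)\ge\int_Um\,\mathrm d\nu$. Therefore
\[
\int_U\delta(z_1)\,m(z_1)\,\nu(\mathrm dz_1)\preceq\sqrt{d/n}.
\]
The part $|z_1|\le z_0$ of the integral in \eqref{eq:fub} is thus $\preceq\sqrt{d/n}\,\log n$.

If $z_1>z_0$, then $|S(Z)-S(z_1)|\le1$ implies $S(Z)\ge S(z_0)-1$, and so $Z\ge z_0-\delta(z_0)$. By \eqref{eq:z0} and \eqref{eq:window}, this event has probability $\preceq n^{-2}+\delta(z_0)\,c_d\,n^{-2}\preceq n^{-2}$. The case $z_1<-z_0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Apply Theorem~\ref{thm:generic} ii) with the link $\psi$ and with $L\llog\sqrt{nd}$. By Lemmas~\ref{lem:corr} and~\ref{lem:defect}, each of the three terms has expectation $\llog\kappa\sqrt d\,n^{3/2}$ on $\cE$. We conclude with \eqref{eq:assemble}.
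\end{proof}

\subsection{Proofs of Theorem~\ref{thm:score} and Corollary~\ref{cor:any}}

On $\cE$, we have $|\ip R{S_{IJ}}|\le\|R\|_{\op}\|S\|_*\llog\sqrt n\,\|S\|_*$. Theorem~\ref{thm:score} follows from the row-dependent form of Theorem~\ref{thm:generic} ii) and from \eqref{eq:assemble}.

In the corollary, links are extended by constants outside their domains. For i), take $S_{ij}=\ell\ip{u_i}{v_j}$. Then $\|S\|_*\le\ell n$ and $L=\ell$, and the defects vanish.

For ii) and iii), we use two classical facts \cite[Chapter~3]{BCR}. If $\dist$ is of negative type, then so is the kernel $\log(1+\dist)$. Any symmetric kernel $k$ of negative type that vanishes on the diagonal can be written $k_{ij}=|a_i-a_j|^2$ in a Hilbert space. Translating so that $a_1=0$, we have $|a_i|^2\le\max k$. Expanding the square gives $\|k\|_*\le4n\max k$.

For ii), take $S_{ij}=-\ell\log(1+\dist(V_i,V_j))$. The defects vanish again. For iii), take $S_{ij}=-n^{1/4}\dist(V_i,V_j)$, so that $\|S\|_*\le4\Delta n^{5/4}$ and $L=\Delta n^{1/4}$. By \eqref{eq:defect} and Fubini's theorem, $\sum_j\omega_{\psi_i}(S_{ij})^2\le Mn^{3/4}$ for each $i$. \qed

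\section{Proofs of Section~\ref{sec:lowdeg}}

Set
\[
\Gamma=\sqrt{8(D+2)\log n},\qquad\Theta=8\big((D+2)\Gamma\big)^3,\qquad q=\frac{\sqrt{d/n}}{2\Theta},\qquad\lambda=\frac1{2000\,D^3}.
\]
Since $D\le n^{1/10}$ and $d\le n$, we have $1/n\le q\le1/4$. Choose $\tau$ such that $\P(T\ge\tau)=q$, with $T$ as in Appendix~\ref{app:sphere}. Let $t_{ij}=\ip{V_i}{V_j}$ and $\xi_{ij}=\ind\{t_{ij}\ge\tau\}$, so that $X_{ij}=\lambda\xi_{ij}$. For a multigraph $H$ without loops, let $\mathcal K(H)$ be the joint cumulant of the variables $\xi_e$, $e\in H$, repeated according to multiplicity.

\subsection{Control of the cumulants}

\begin{lem}\label{lem:cumulant}
Let $H$ have $m\le D+1$ edges and $v$ vertices, none of them isolated. If $H$ is disconnected, then $\mathcal K(H)=0$. Otherwise,
\[
|\mathcal K(H)|\le(8m)^m\,q^{\,v-1}\big(\Theta/\sqrt d\big)^{v-2}.
\]
\end{lem}

\begin{proof}
The first claim follows from the independence of the $V_i$. Let $H$ be connected, so that $v\le m+1\le D+2$. We use the formula
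\begin{equation}\label{eq:cum}
\mathcal K(H)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{F\in\pi}\E\prod_{e\in F}\xi_e ,
\end{equation}
where $\pi$ ranges over the partitions of the $m$ edges. The absolute values of the coefficients sum to at most $m^m$.

\emph{Case $\sqrt d\le\Theta$.} By rotation invariance, the $\xi_e$ along a forest are independent. Fix a spanning tree of $H$ and keep only its edges in each block $F$. Each product in \eqref{eq:cum} is then at most $q^{v-1}$. Hence $|\mathcal K(H)|\le m^mq^{v-1}$, which suffices.

\emph{Case $\sqrt d>\Theta$.} Let $\beta=\Gamma/\sqrt d$ and $r=\sqrt d/\Theta>1$. Condition on the event that $|t_{ij}|\le\beta$ for all pairs of vertices of $H$. Its complement has probability at most $v^2e^{-\Gamma^2/2}\le n^{-2v}$. The conditioning thus changes \eqref{eq:cum} by at most $m^{m+1}n^{-2v}\le(4m)^mq^{v-1}r^{-(v-2)}$. It remains to prove the same bound for the conditional cumulant.

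Let $\mathbf t$ be the symmetric $v\times v$ matrix with entries $t_{ij}$ and zero diagonal. The joint density of its entries is proportional to $\det(\Id+\mathbf t)^{(d-v-1)/2}$ on the positive definite matrices \cite[Section~5.1]{Mui}. Since $v\beta<1/2$, we may expand
\[
\log\det(\Id+\mathbf t)=\sum_{\ell\ge2}\frac{(-1)^{\ell+1}}{\ell}\tr\mathbf t^\ell
\]
as a sum over closed walks. The walks that visit exactly two vertices contribute $\sum_{i<j}\log(1-t_{ij}^2)$. For a set $A$ of at least three vertices, let $U_A$ be $(d-v-1)/2$ times the contribution of the walks whose vertex set is $A$. For complex $\zeta$, put
\[
U(\zeta)=\sum_{|A|\ge3}\zeta^{|A|-2}\,U_A .
\]
Let $\P_0$ be the law under which the $t_{ij}$ are independent, each with density proportional to $(1-t^2)^{(d-v-1)/2}$ on $[-\beta,\beta]$. The conditional law is $\P_0$ tilted by $e^{U(1)}$.

For $|\zeta|\le r$, we have
\[
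|U(\zeta)|\le d\sum_{\ell\ge3}(v\beta)^\ell r^{\ell-2}=(v\Gamma)^2\sum_{j\ge1}\Big(\frac{v\Gamma}{\Theta}\Big)^j\le\frac14 .
\]
In particular $|\E_0e^{U(\zeta)}|\ge3/4$. Define $\mathcal K_\zeta$ by \eqref{eq:cum}, with $\E[\,\cdot\,]$ replaced by $\E_0[\,\cdot\;e^{U(\zeta)}]/\E_0e^{U(\zeta)}$. This function is holomorphic on the disc $|\zeta|\le r$, and $\mathcal K_1$ is the conditional cumulant.

The marginal density under $\P_0$ is at most $2f_d$, so $\E_0\xi_e\le2q$. A block with $k$ distinct edges therefore has a tilted moment of modulus at most $2(2q)^k$. Since $H$ has at least $v-1$ distinct edges and $v-1\le m$, we get
\begin{equation}\label{eq:disc}
|\mathcal K_\zeta|\le(4m)^m\,q^{v-1}\qquad\text{for }|\zeta|\le r .
\end{equation}

We claim that $\mathcal K_\zeta$ vanishes to order at least $v-2$ at $\zeta=0$. Expanding the cumulant generating function, we have for small $\zeta$
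\[
\mathcal K_\zeta=\sum_{k\ge0}\frac1{k!}\sum_{A_1,\dots,A_k}\zeta^{\sum_l(|A_l|-2)}\;\mathrm{cum}_0\big((\xi_e)_{e\in H},U_{A_1},\dots,U_{A_k}\big),
\]
where $\mathrm{cum}_0$ is the joint cumulant under $\P_0$. View the edges of $H$ as sets of two vertices. Each argument of this cumulant depends only on the $t_{ij}$ with $i,j$ in the corresponding set, and the $t_{ij}$ are independent under $\P_0$. The cumulant thus vanishes unless the sets can be listed so that each one, after the first, shares two vertices with an earlier one. In that case their union has at most $2+\sum_l(|A_l|-2)$ vertices. This union contains all $v$ vertices of $H$, which proves the claim.

By \eqref{eq:disc} and the Schwarz lemma, $|\mathcal K_1|\le(4m)^mq^{v-1}r^{-(v-2)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lowdeg}}

We use \cite[Theorem~2.2]{SW}. In an additive model with independent standard Gaussian noise, it states that
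\[
\inf_{\deg f\le D}\E\big(f(Y)-X_{12}\big)^2\ \ge\ \E X_{12}^2-\sum_{|\alpha|\le D}\frac{\kappa_\alpha^2}{\alpha!}.
\]
Here $\alpha$ ranges over the multigraphs on $[n]$ with $|\alpha|\le D$ edges, and $\kappa_\alpha$ is the joint cumulant of $X_{12}$ and the $X_e$, $e\in\alpha$. In our case, $\kappa_\alpha=\lambda^{|\alpha|+1}\mathcal K(H)$, where $H$ is $\alpha$ with the edge $\{1,2\}$ added. Also $\E X_{12}^2=\lambda^2q$, and the empty graph contributes $\lambda^2q^2$.

Let $1\le a\le D$. There are at most $n^{v-2}(D+2)^{2a}$ multigraphs $\alpha$ with $a$ edges for which $H$ is connected and has $v$ vertices. By Lemma~\ref{lem:cumulant},
\[
\sum_{1\le|\alpha|\le D}\kappa_\alpha^2\le\lambda^2q^2\sum_{a=1}^D\lambda^{2a}\big(8(a+1)\big)^{2a+2}(D+2)^{2a}\sum_{v\ge2}\Big(\frac{nq^2\Theta^2}{d}\Big)^{v-2}.
\]
The inner sum is at most $2$, because $nq^2\Theta^2/d=1/4$. Moreover,
\[
\lambda^{2a}\big(8(a+1)\big)^{2a+2}(D+2)^{2a}\le\big(9\cdot16^4D^6\lambda^2\big)^a\le6^{-a}.
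\]
The sum over nonempty $\alpha$ is thus at most $\lambda^2q^2$. Every off-diagonal entry therefore has low-degree risk at least $\lambda^2(q-2q^2)\ge\lambda^2q/2$. Since $\Theta\preceq D^{9/2}\log^{3/2}n$, summing over the entries gives
\[
\mathrm{MMSE}_{\le D}\ge\frac{n(n-1)\lambda^2q}2\ge\frac{c\,\sqrt d\,n^{3/2}}{D^{11}\log^2n}.
\]
\qed

\section{Proofs of Section~\ref{sec:it}}

\subsection{Proof of Proposition~\ref{prp:it}}

The ordering, with ties, of the numbers $\ip{V_i}{V_j}$, $i<j$, is determined by the signs of at most $n^4$ quadratic polynomials in $nd$ real variables. A family of $M\ge k$ quadratic polynomials in $k$ variables has at most $(CM/k)^k$ sign patterns \cite{War,PR}. Hence there are at most $\exp(Cnd\log n)$ such orderings.

Round the entries of $X$ down to multiples of $1/\lceil\sqrt n\rceil$. This changes $X$ by at most $n$ in squared Frobenius norm. Given the ordering, the rounded entries are determined by $\lceil\sqrt n\rceil$ cut points, for which there are at most $\exp(C\sqrt n\log n)$ choices. The rounded arrays $(X_{ij})_{i<j}$ thus lie in a fixed finite set $\mathcal X$ with $\log|\mathcal X|\preceq nd\log n$.

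Let $\widetilde X$ be the least-squares fit of $(Y_{ij})_{i<j}$ in $\mathcal X$, completed by symmetry and with zero diagonal. The standard oracle inequality for least squares over a finite set, under independent subgaussian noise, bounds its squared risk by a constant times the approximation error plus $\log|\mathcal X|$. This gives $\E\|\widetilde X-X\|_F^2\preceq n+nd\log n$. \qed

\subsection{Proof of Proposition~\ref{prp:assouad}}

Let $r=\lceil\sqrt n\rceil$, and split the columns into $r$ groups of nearly equal sizes. Let $v_j\in\R^r$ be the basis vector indexed by the group of $j$. Let $u_i\in\{\pm r^{-1/2}\}^r$, and take $\vp_i(t)=(1+t)/2$. The matrix $X$ is then parametrized by $nr$ signs, which control disjoint sets of entries. Changing one sign changes of order $\sqrt n$ entries, each by $r^{-1/2}$. The squared Frobenius distance between the two matrices, and hence the Kullback--Leibler divergence, is of order one. Assouad's lemma gives a worst-case squared risk of at least $c\,nr\ge c\,n^{3/2}$. \qed

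\end{document}
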